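\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{booktabs}
\usepackage[top=1.3in, bottom=1.3in, left=1.1in, right=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.} }{\hfill$\Diamond$\par\medskip}

\newcommand{\cb}[2]{\lceil \frac{#1}{#2} \rceil}
\newcommand{\fb}[2]{\lfloor \frac{#1}{#2} \rfloor}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\title{Gallai's path decomposition conjecture\\for graphs of maximum degree at most nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai conjectured that $\lceil n/2\rceil$ paths suffice to partition the edges of a connected graph on $n$ vertices. We prove this for all graphs of maximum degree at most nine, and show that for these graphs $\lfloor n/2\rfloor$ paths suffice when $n\geq 18$.
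\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph $G$ is a set of subgraphs whose edge sets partition $E(G)$. We are concerned with decompositions into few paths, and with the following conjecture of Gallai.

\begin{conjecture}\label{conj:Gallai}\emph{\cite{Lovasz}}
A connected graph on $n$ vertices has a decomposition into at most $\cb{n}{2}$ paths.
\end{conjecture}

Lov\'asz showed that the bound holds if cycles are allowed as well.

\begin{theorem}\label{thm:Lovasz}\emph{\cite{Lovasz}}
A graph on $n$ vertices has a decomposition into at most $\fb{n}{2}$ paths and cycles.
\end{theorem}

His method was developed by Pyber~\cite{Pyber}, by Fan~\cite{Fan}, and by Botler and Sambinelli~\cite{BS}, who all restrict the subgraph $G_E$ induced by the vertices of even degree. We use the following result once.

\begin{theorem}\label{thm:BS}\emph{\cite{BS}}
A connected graph $G$ on $n$ vertices with $\Delta(G_E)\leq 3$ has a decomposition into at most $\fb{n}{2}$ paths, unless $G_E$ is a triangle and every vertex of odd degree has at least two neighbours in it.
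\end{theorem}

The conjecture is also known for planar graphs~\cite{BBB} and, more recently, for $K_5$-minor-free graphs~\cite{ZLH}. For graphs of bounded degree, Bonamy and Perrett~\cite{BP} proved it when $\Delta(G)\leq 5$. Chu, Fan and Liu~\cite{CFL} treated $\Delta(G)=6$ under the assumption that no two vertices of degree $6$ are adjacent. Bonamy and Perrett also asked whether $\fb n2$ paths suffice for every connected graph other than an \emph{odd semi-clique}, that is, $K_{2k+1}$ with fewer than $k$ edges removed. Botler, Sambinelli, Coelho and Lee~\cite{BSCL} confirmed this when $\Delta(G)\leq 4$. In this article we prove the following.

\begin{theorem}\label{th:main}
Let $G$ be a connected graph on $n$ vertices with $\Delta(G)\leq 9$. Then $G$ has a decomposition into at most $\cb{n}{2}$ paths. If $n\geq 18$, then it has a decomposition into at most $\fb{n}{2}$ paths.
\end{theorem}

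Both bounds are attained when all degrees are odd.

To prove Theorem~\ref{th:main}, we take a decomposition given by Theorem~\ref{thm:Lovasz} with as few cycles as possible, and count the members that meet a shortest cycle $C$. If there are more than $|C|/2$, we absorb $C$ into them. Otherwise deleting them isolates enough vertices for induction, as with the reducing subgraphs of~\cite{BSCL}. The absorption depends on knowing when a cycle and a path can be traded for two paths. This is known when they share at most five vertices (see~\cite[Lemma~2.1]{CW} and~\cite[Section~2]{ZLH}), and we extend it to eight by means of two finite checks, recorded in Tables~\ref{tab:quartic} and~\ref{tab:double}. Our count is not strong enough for maximum degree ten, and Conjecture~\ref{conj:Gallai} remains open there.

\section{Definitions and notation}

Graphs are finite and simple, except for the multigraph $H$ of Section~\ref{sec:main}. A \emph{family} is a set of edge-disjoint paths and cycles, called its \emph{members}, each having at least one edge. From now on all decompositions are families. A subgraph \emph{meets} a set or a subgraph if they have a vertex in common.

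A cycle $C$ of a family $\D$ can be \emph{absorbed} if there is a family $\D'$ of the same size and with the same union such that
\begin{itemize}
\item the cycles of $\D'$ have the same vertex sets as distinct cycles of $\D-C$, and
\item every vertex set that contains $V(C)$, or is disjoint from $V(C)$, is met by at least as many members of $\D'$ as of $\D$.
\end{itemize}
Given $\D$, we write $s(x)$ for the number of paths of $\D$ that end at $x$. A \emph{hole} of $C$ is a vertex $x$ of $C$ with $s(x)=0$. The next proposition is an application of Lov\'asz's construction~\cite{Lovasz}, in the manner of Fan~\cite{Fan}.

\begin{proposition}\label{prop:holes}
Let $C$ be a cycle of a family $\D$ that cannot be absorbed, and let $u,v,u'$ be consecutive vertices of $C$. Then at least $\max\{1,s(u)\}+\max\{1,s(u')\}$ holes other than $v$ lie on all the paths of $\D$ that end at $v$. In particular, $C$ has at least three holes, and every path with an end on $C$ contains at least two of them.
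\end{proposition}

\begin{proof}
Let $y_0v$ be an edge of a cycle of $\D$. We define a \emph{chain} $y_0,y_1,\dots,y_j$ as follows. If $s(y_i)=0$, stop. Otherwise choose a path $P_i$ ending at $y_i$. If $P_i$ avoids $v$, stop. If not, let $y_{i+1}$ be the vertex just before $v$ when $P_i$ is traversed from $y_i$. The edge $y_{i+1}v$ lies in no cycle of $\D$, and it determines $P_i$ and $y_i$. So a chain repeats no vertex, chains with different first vertices are disjoint, and chains with the same $y_0$ but different $P_0$ share only $y_0$.

To \emph{shift} along the chain, we delete $y_0v$ from its cycle and, for each $i<j$, replace the edge $y_{i+1}v$ of $P_i$ with $y_iv$. This reverses one side of $v$ in $P_i$, and no side is used twice. Thus the cycle becomes a path ending at $v$, all vertex sets are unchanged, paths ending at $v$ still do so, and only $y_jv$ is left uncovered.

Now let $y_0\in\{u,u'\}$. If $P_j$ exists, or if $C$ or some path ending at $v$ avoids $y_j$, then after shifting we can extend that member with $y_jv$. This absorbs $C$. Hence $y_j$ is a hole lying on all the paths that end at $v$. Different choices of $y_0$ and $P_0$ give different holes, which proves the first assertion. Taking $v$ to be a hole shows that there are at least three.
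\end{proof}

A decomposition of a $4$-regular graph into two Hamilton cycles splits the four edges at a vertex $x$ into two pairs. We call this partition its \emph{transition} at $x$.

\begin{proposition}\label{prop:quartic}
For every vertex $x$ of a $4$-regular graph on at most nine vertices, there are two decompositions into Hamilton cycles with different transitions at $x$.
\end{proposition}

\begin{proof}
There are $1,1,2,6$ and $16$ such graphs on $5,6,7,8$ and $9$ vertices respectively~\cite{Meringer}. Each row of Table~\ref{tab:quartic} gives two or three decompositions of one graph, and at no vertex do they all have the same transition. The $26$ graphs are pairwise non-isomorphic. Indeed, the first column separates all but two pairs. Of the two graphs labelled $3^8$ only the first contains $K_4$, and of the two labelled $2^9$ only the second has an edge in two triangles.
\end{proof}

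\begin{table}[!ht]
\centering\small
\begin{tabular}{llll}
\toprule
Triangles & \multicolumn{3}{l}{Decompositions into two Hamilton cycles}\\
\midrule
$6^5$ & 12345/13524 & 13245/12534 & 12354/13425\\
$4^6$ & 132456/126435 & 135642/326154 & \\
$2^33^4$ & 4516273/7142536 & 4526371/7243516 & 4536172/7341526\\
$3^7$ & 1234567/1357246 & 1324567/1275346 & 1234657/1354276\\
\midrule
$0^8$ & 12345678/14725836 & 12785634/23816745 & \\
$1^42^4$ & 15346278/16382547 & 15264387/16354728 & 16254387/15364728\\
$2^63^2$ & 15284376/17426358 & 15824367/52618473 & \\
$2^33^5$ & 15462738/16534287 & 15387246/54371826 & \\
$3^8$ & 13426875/32148567 & 14326785/31248657 & \\
$3^8$ & 13245678/12864357 & 12345768/13564287 & \\
\midrule
$0^41^42^1$ & 917283654/925184673 & 946518273/917638452 & 846519273/817639452\\
$0^11^42^4$ & 917283564/925478163 & 927183654/916478253 & 918274563/925387164\\
$1^9$ & 125893674/234569178 & 236914785/345671289 & 569347128/678914523\\
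$1^62^3$ & 912567384/928716453 & 219467835/293716548 & 873916452/835671294\\
$1^42^43^1$ & 134897526/142378695 & 243798615/231487596 & 597861342/573269841\\
$1^42^13^4$ & 534182967/542319786 & 543192867/532418796 & 534281976/541329687\\
$1^32^6$ & 917835462/937652184 & 926548371/946781253 & 391265487/718352946\\
$1^22^53^2$ & 912563784/926745183 & 921567384/918745263 & 478362519/481293765\\
$1^12^43^4$ & 912546783/928156374 & 912837654/925187463 & 921546783/918256374\\
$2^9$ & 123645897/139652874 & 231456978/217463985 & 312564789/328541796\\
$2^9$ & 931248567/149862375 & 932148657/249851376 & 398412657/497685132\\
$2^63^3$ & 958274316/975142368 & 985163427/968231475 & 597428631/572341698\\
$2^43^44^1$ & 579862431/769584123 & 597684321/758962413 & 579862341/769584213\\
$2^33^6$ & 132479685/143627598 & 624315798/632741859 & 743268159/724136985\\
$2^13^44^4$ & 697853421/689574132 & 687953241/698574312 & 698753421/685974132\\
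$3^9$ & 132456789/129753468 & 123465789/135429768 & 123456798/135786429\\
\bottomrule
\end{tabular}
\caption{The $4$-regular graphs on at most nine vertices. Cycles are written as cyclic words. In the first column, $a^b$ means that $b$ vertices lie in exactly $a$ triangles each.}
\label{tab:quartic}
\end{table}

Let $G$ be a connected graph on $n$ vertices. Among its decompositions with at most $\fb n2$ members, an \emph{optimal} one has as few cycles as possible and, subject to this, has a shortest cycle that is as short as possible. A decomposition with at most $\fb n2$ members is \emph{standard} if it is of one of the following types.
\begin{enumerate}[(1)]
\item It has no cycles.
\item The order $n$ is odd, there are exactly $\frac{n-1}2$ members, and all the cycles are Hamilton cycles.
\item The order is $11$, the members are a cycle of length $10$ and four paths meeting it, and the vertex off the cycle is an inner vertex of one of the paths.
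\end{enumerate}
If $G$ has a leaf, then only type (1) can occur.

\section{Main Result}\label{sec:main}

We begin with one cycle and one path. Let $H$ be a multigraph on $\{1,\dots,r\}$ that is the edge-disjoint union of the path $12\cdots r$ and a Hamilton cycle $Z$. An edge $e$ is \emph{free} if $H-e$ decomposes into two Hamilton paths that start at $1$ and at $r$, and finish at different ends of $e$. An edge is \emph{multiple} if another edge has the same ends. We call $H$ \emph{exceptional} if $r=8$ and $Z$ is the cycle $23854167$. These notions are invariant under the \emph{reflection} $i\mapsto r+1-i$. The exceptional multigraph has multiple edges on the pairs $23$, $45$ and $67$, and has the automorphism $\sigma=(2\,4\,6)(3\,5\,7)$.

\begin{lemma}\label{lem:free}
Let $2\leq r\leq 8$.
\begin{enumerate}[\normalfont(a)]
\item If $H$ is simple, then all of its edges are free.
\item If $H$ is exceptional, then all of its edges that are not multiple are free.
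\item In all other cases, some multiple edge is free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a neighbour of $1$ on $Z$. The paths $r\cdots 21$ and $Z-1a$ show that $1a$ is free. If $a\neq 2$, two rotations in the sense of P\'osa~\cite{Posa} and Thomason~\cite{Thomason} give further free edges. Adding $1a$ to the first path and deleting $(a-1)a$ shows that $(a-1)a$ is free. We can then add this edge to the second path and delete the edge by which $Z-1a$, traversed from $a$, enters $a-1$. So that edge is free too.

In (b), taking $a=4$ shows that $14$ and $34$ are free. The other edges in question are images of these under $\sigma$ and the reflection.

Next suppose that $H-e$ is simple and that $e$ is incident with neither $1$ nor $r$. Add to $H-e$ a vertex $x$ adjacent to $1$, $r$ and the ends of $e$. By Proposition~\ref{prop:quartic}, the resulting graph decomposes into two Hamilton cycles, one containing $x1$ and the other $xr$. Deleting $x$ shows that $e$ is free.

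For (a), by reflection it only remains to consider $e=12$. If $1r$ is an edge of $Z$, use the paths $Z-1r$ and $1r(r-1)\cdots 2$. Otherwise Proposition~\ref{prop:quartic} decomposes $H+1r$ into two Hamilton cycles, one containing $1r$ and the other $12$, and we delete these two edges.

For (c), take a counterexample with $r$ minimal. By the first paragraph, every neighbour $a$ of $1$ on $Z$ satisfies the following conditions, and the neighbours of $r$ satisfy their reflections.
\begin{enumerate}[(A)]
\item The pair $(a-1)a$ is not an edge of $Z$. In particular, $a\neq 2$.
\item If $(a-2)(a-1)$ is an edge of $Z$, then $Z-1a$, traversed from $a$, reaches $a-1$ before $a-2$.
\end{enumerate}
Let $D$ be the set of pairs $i(i+1)$ that are edges of $Z$. By (A), it contains neither $12$ nor $(r-1)r$. The argument with the vertex $x$ now shows that $|D|\geq 2$.

Suppose that $(i-1)i$ and $i(i+1)$ both lie in $D$. Replace $i$ with two parallel edges joining $i-1$ and $i+1$. By minimality, the new multigraph has a free multiple edge. In the two corresponding paths, subdivide each new edge with $i$. If the free edge is itself a new edge, then the path that still avoids $i$ finishes at $i-1$ or $i+1$, and we extend it to $i$. In either case a multiple edge of $H$ is free, a contradiction.

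So $D$ is a matching. Up to reflection, it is one of $\{23,45\}$, $\{23,56\}$, $\{23,67\}$, $\{34,56\}$ and $\{23,45,67\}$, where the second needs $r\geq7$ and the last three need only be considered for $r=8$. To list the cycles $Z$ that satisfy (A), (B) and their reflections, orient $Z$ so that the first pair of $D$ is traversed upwards, and fix the directions of the other pairs. Each condition then simply forbids certain arcs.

For instance, let $r=8$ and $D=\{23,56\}$. By (A), the neighbours of $1$ lie in $\{4,5,7,8\}$ and those of $8$ lie in $\{1,3,4,6\}$. Condition (B) forbids $1\to4$ and $1\to 8$. If $5\to6$, it also forbids $1\to7$ and $4\to 8$, so $1\to5$ and three cycles remain. If $6\to5$, it forbids $7\to1$ and $8\to4$, so $1\to7$ and two cycles remain.

Proceeding in the same way leaves no cycle for $r=6$, and for $r\in\{7,8\}$ leaves the cycles of Table~\ref{tab:double}, up to reflection. For each of them but the exceptional one, the table gives two paths showing that a multiple edge is free.
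\end{proof}

\begin{table}[!ht]
\centering\small
\begin{tabular}{lll@{\qquad}lll}
\toprule
$D$ & $Z$ & Paths & $D$ & $Z$ & Paths\\
\midrule
23, 45 & 2375416 & 1457623, 7345612 & 23, 56 & 23817465 & 18325476, 87123465\\
23, 56 & 2371564 & 1765423, 7346512 & 23, 56 & 23865174 & 15678342, 86547123\\
23, 56 & 2374156 & 1265473, 7651432 & 23, 67 & 23674815 & 18452367, 87432156\\
23, 45 & 23645817 & 18567234, 87123645 & 23, 67 & 23841675 & 14832567, 87543216\\
23, 45 & 23681745 & 18674325, 87123654 & 23, 67 & 23761584 & 15678423, 85437612\\
23, 45 & 23546817 & 18672354, 87123465 & 23, 67 & 23847615 & 16783452, 84765123\\
23, 45 & 23681754 & 18675432, 87124563 & 34, 56 & 34275681 & 18657234, 87654213\\
23, 45 & 23685417 & 14327685, 87123654 & 34, 56 & 34718256 & 18256743, 87123654\\
23, 45 & 23716854 & 17865423, 85437612 & 34, 56 & 34725681 & 18674325, 87213456\\
23, 45 & 23817546 & 18326754, 87123465 & 34, 56 & 34651827 & 18273456, 87643215\\
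23, 45 & 23854716 & 16745832, 87126543 & 34, 56 & 34826517 & 17823456, 84376215\\
23, 56 & 23715684 & 15678423, 86543712 & 23, 45, 67 & 23816754 & 18324567, 87543216\\
23, 56 & 23815647 & 18327456, 87643215 & 23, 45, 67 & 23854167 & exceptional\\
23, 56 & 23847156 & 17834562, 84765123 & & & \\
\bottomrule
\end{tabular}
\caption{The remaining cases of Lemma~\ref{lem:free}(c). The free edge joins the last vertices of the two paths.}
\label{tab:double}
\end{table}

Now let $C$ be a cycle of a family. Let $P$ be another member meeting $C$, which is either a path or a cycle with a vertex off $C$. In the latter case, fix such a vertex and regard $P$ as starting and finishing there. Label the common vertices $1,\dots,r$ in their order along $P$. A \emph{link} is a segment of $C$ or of $P$ between consecutive common vertices, and it is \emph{long} if it has an inner vertex. The segments of $P$ before $1$ and after $r$ are not links. For $r\geq2$, the links are the edges of a multigraph $H$ as above. We call $P$ \emph{exceptional} if $H$ is exceptional and all long links are multiple edges.

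\begin{lemma}\label{lem:pair}
If $C$ cannot be absorbed and $r\leq 8$, then either $P$ is exceptional, or $V(C)$ is the vertex set of a subpath of $P$.
\end{lemma}

\begin{proof}
If $r=1$, split $P$ at the common vertex, split $C$ there and at one more vertex, and join the pieces in pairs. This absorbs $C$, so $r\geq2$. Suppose that a long link is free. Expand the two Hamilton paths of $H$, add to them the segments of $P$ before $1$ and after $r$, and extend both along the free link to one of its inner vertices. The two resulting paths meet $C$ and decompose $C\cup P$, so $C$ is absorbed. Hence no long link is free. Of two parallel links at least one is long, and if one is free then so is the other. By Lemma~\ref{lem:free}, either $P$ is exceptional or there are no long links.
\end{proof}

We can now bound the number of members that meet a cycle.

\begin{lemma}\label{lem:count}
Let $\D$ be a family whose union has maximum degree at most $9$. Let $C\in\D$ be a cycle of length $\ell$ that cannot be absorbed, and suppose that no cycle of $\D$ has its vertex set properly contained in $V(C)$. If $k$ members meet $C$, including $C$ itself, then $2k\leq\ell$. If $2k=\ell$ and no member is exceptional, then $\ell=10$.
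\end{lemma}

\begin{proof}
Let $p=k-1$, let $g$ be the number of exceptional members, and let $h\geq 3$ be the number of holes. The \emph{load} of a member is the sum of its degrees at the vertices of $C$. A member with $r$ vertices on $C$ has load $2r$ minus the number of its ends on $C$. A hole has even degree, so it has degree at most $8$ and lies on at most three members other than $C$. Thus the $p$ other members have total load at most $7\ell-h$.

Suppose that $\ell\leq 8$. If $g=0$, then by Lemma~\ref{lem:pair} each of the $p$ members contains at least $\ell-1$ chords of $C$. So $2p(\ell-1)\leq\ell(\ell-3)$, and $2k<\ell$. If $g>0$, then $\ell=8$ and $14p\leq 53$, so $2k\leq \ell$.

Suppose now that $\ell\geq 9$. By Lemma~\ref{lem:pair}, each of the $p$ members that is not exceptional has at least nine vertices on $C$. Hence
\begin{equation}\label{eq:load}
16p-2g\leq 7\ell-h.
\end{equation}

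We claim that the vertices labelled $1$ and $8$ of an exceptional member $P$ lie on no other exceptional member $W$. Applying the powers of $\sigma$ gives three decompositions of $C\cup P$. In each we keep the same link of every parallel pair in the cycle, so the vertex sets are unchanged. The three cycles join vertex $1$ to $\{4,6\}$, $\{6,2\}$ and $\{2,4\}$, so they have no common edge at $1$, and similarly none at $8$. None of them can be absorbed, so by Lemma~\ref{lem:pair} the member $W$ is exceptional for each. All three therefore contain the edges $38$, $85$, $41$, $16$ and $72$ in the labelling of $W$. These edges cover $V(W)\cap V(C)$, and the claim follows.

If $g>0$, the claim gives $\ell\geq 2g+6$. Then $16p\leq 8\ell-9$ by~\eqref{eq:load}, so $2k\leq \ell$. If $g=0$, then~\eqref{eq:load} again gives $2k\leq\ell$, and equality requires $\ell+h\leq 16$. It remains to exclude the case $g=0$, $\ell=12$, $p=5$, in which $h\leq4$.

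Here the total load is at most $81$, so all five members are paths with an end on $C$. By Proposition~\ref{prop:holes} each contains at least two holes. Thus $10\leq 3h$, and $h=4$. Now~\eqref{eq:load} is tight, so all ten ends lie on $C$, and the eight vertices that are not holes have degree $9$. Hence $s(w)=3$ for one of them, and $s=1$ for the others. By Proposition~\ref{prop:holes}, two holes lie on all three paths ending at $w$. The other two paths avoid these holes, so both contain the other two holes. Applying Proposition~\ref{prop:holes} at a neighbour $v$ of $w$ on $C$, we see that $v$ is not a hole and that the path ending at $v$ contains all four holes. Its other end is therefore $w$. The two choices of $v$ give different paths, so some hole lies on four paths, a contradiction.
\end{proof}

The next lemma deals with cycles that meet few members.

\begin{lemma}\label{lem:standard}
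If $G$ is connected and $\Delta(G)\leq 9$, then every optimal decomposition of $G$ is standard.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample of least order $n$, and let $\D$ be an optimal decomposition that is not standard. It has $t\geq1$ cycles. It has exactly $\fb n2$ members, as otherwise we could split a cycle into two paths.

\begin{claim}\label{cl:bridge}
Every cut-edge of $G$ is incident with a leaf.
\end{claim}

\begin{proofclaim}
Otherwise each side, together with the cut-edge, is a smaller graph with a leaf, and so has a standard decomposition of type (1). Joining the two paths that contain the cut-edge decomposes $G$ into at most $\fb{n+2}2-1$ paths, contrary to $t\geq1$.
\end{proofclaim}

Let $C$ be a shortest cycle of $\D$, let $X=V(C)$ and $\ell=|X|$, and let $\K$ consist of the $k$ members that meet $X$. Since $C$ cannot be absorbed, $2k\leq \ell$ by Lemma~\ref{lem:count}. An exceptional member has a long link in each of its three parallel pairs, since otherwise exchanging the two links would shorten $C$.

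Trim each path of $\K$ so that it has at most one edge before its first vertex in $X$, and at most one after its last. Call such edges \emph{tails}. Let $F$ be the graph formed by the edges now outside $\K$ and their ends, and let $m=n-|V(F)|$. Then $m\geq\ell\geq 2k$.

We obtain contradictions by rebuilding $\D$. Each time we take a graph $F^*$ of maximum degree at most $9$, which is $F$ or differs from $F$ by one edge, and we combine standard decompositions of its components with $\K$. In the process some of their paths may be lengthened through $X$. The cycles that survive from the components are called \emph{new}. The other cycles are called \emph{old}. They will be cycles of $\K$, one of which may have been shortened while keeping a vertex in $X$ and a vertex outside $X$.

For a component $S$ of type (3), let $y$ be the vertex off the cycle, and let $Q$ be a path with inner vertex $y$. A \emph{guard} of a component $S$ is a member $W$ that meets $S$, in addition to the members arising from $S$. If $S$ has type (3) and $W$ avoids its cycle, we also require that $W$ shares at most one vertex outside $S$ with the possibly lengthened path $Q$. As $G$ is connected, a component whose members are left unchanged always has a guard.

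\begin{claim}\label{cl:finish}
There is no rebuilt decomposition with at most $\fb n2$ members in which every component with a new cycle has a guard, and either there are fewer than $t$ old cycles, or $C$ survives and more than $\ell/2$ members meet $X$.
\end{claim}

\begin{proofclaim}
Suppose that there is one. Consider first the components of type (3) whose guard $W$ avoids the cycle, starting with the one whose paths were lengthened, if any. Split $Q$ and $W$ at $y$ into $Q_1,Q_2$ and $W_1,W_2$. If $W$ is a cycle, split it also at a vertex not on $Q$. If $Q$ and $W$ have a second common vertex, then it lies in $X$, and we name the parts so that it is on $Q_1$ and $W_1$. Otherwise we name them so that $Q_1$ meets $X$ if $Q$ does, and $W_1$ meets $X$ if $W$ does. Replace $Q$ and $W$ with the paths $Q_1\cup W_2$ and $Q_2\cup W_1$. Six members now meet the cycle of this component. The numbers of members meeting $X$, any other component, or any other new cycle have not decreased.

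Each new cycle $C'$ is now met by more than $|C'|/2$ members. The vertex sets of new cycles are disjoint from $X$, and are pairwise equal or disjoint. So Lemma~\ref{lem:count} absorbs the new cycles one after another, without decreasing any of these numbers. If $t$ old cycles remain, it then absorbs $C$. This contradicts the choice of $\D$.
\end{proofclaim}

\begin{claim}\label{cl:ten}
Suppose that $2k=\ell$ and that the union $K$ of $\K$ has at most one vertex $c$ outside $X$. Then $\ell=10$, each member of $\K$ avoids at most one vertex of $X$, and $C$ has at most four holes. If moreover no member has two edges at $c$, then $K$ decomposes into at most five paths.
\end{claim}

\begin{proofclaim}
An exceptional member would have three vertices outside $X$. So Lemmas~\ref{lem:count} and~\ref{lem:pair} give the first two assertions. The third follows, since each hole is avoided by one of the four members other than $C$.

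Now suppose that no member has two edges at $c$. Let $U$ be the set of neighbours of $c$ in $K$, with $U=\emptyset$ if $c$ does not exist. At least six path ends lie in $X$, so $|U|\leq2$. As $K[X]$ has at least $10+4\cdot 8$ edges, its non-edges form a graph $M$ with at most three edges, and $U\subseteq V(M)$ by the degree bound. A vertex of $X$ has even degree in $K$ exactly when its degree in $M$ is odd and it is not in $U$, or its degree in $M$ is even and it is in $U$. There are at least three such vertices, namely the holes, so $M$ is not a triangle. If $M=K_{1,3}$, then $|U|\leq 1$. In that case $K$ has at most four vertices of even degree, and has either ten vertices or a leaf, so Theorem~\ref{thm:BS} applies.

We may thus assume that $M$ is a disjoint union of paths. If one of them has both ends in $U$, it is a single edge, again because there are at least three holes. Label $X$ with $\mathbb{Z}_{10}$ so that the paths of $M$ occupy consecutive intervals of $0,1,\dots,5$, each starting outside $U$ where possible. Walecki's paths $W_i=(i,i+1,i-1,i+2,\dots,i+5)$, for $0\leq i\leq4$, decompose the complete graph on $X$, and every edge of $M$ is the first edge of one of them. If an edge of $M$ has both ends in $U$, subdivide it with $c$ and delete the other edges of $M$. Otherwise delete all edges of $M$. Each $j\in U$ is then an end of $W_{j-1}$, which we extend to $c$.
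\end{proofclaim}

A \emph{handle} is a partition of a member $P\in\K$ into two paths $A$ and $B$, both meeting $X$, such that one end $c$ of $A$ is its only vertex in $F$. Every member that meets $F$ has a handle. Indeed, if $P$ is a cycle, let $A$ be a shortest subpath from $F$ to $X$. If $P$ has a tail ending in $F$, let $A$ be this tail. Otherwise let $A$ run from an end of $P$ to its first vertex in $F$.

If a path in the decomposition of $F^*$ ends at $c$, we may \emph{hand over} $A$: we extend that path with $A$ and replace $P$ with $B$. Then $k+1$ members meet $X$. If $B$ contains $c$, then it is a guard of the component containing $c$.

\begin{claim}\label{cl:tight}
The graph $F$ is not empty, and $m=\ell=2k$.
\end{claim}

\begin{proofclaim}
If $m\geq 2k+2$, take $F^*=F$ and split $C$ into two paths. This gives at most $k+1+\fb{n-m}2\leq\fb n2$ members, contrary to Claim~\ref{cl:finish}. So $m\leq 2k+1$.

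Suppose that $F$ is empty, so that $\K=\D$ and $\ell\leq n\leq 2k+1\leq\ell+1$. If $n=\ell$ is odd, then $\D$ has type (2). So $2k=\ell$. By Claim~\ref{cl:ten} and $t\geq1$, we have $n=11$, and some member has two edges at the vertex $c$ outside $X$. As $\D$ is not of type (3), it has a second cycle $C'$. There are then at most six path ends. Hence $C$ has exactly four holes, no path ends at $c$, and the four members other than $C$ avoid one hole each, all different. Let $z$ be the hole avoided by $C'$. Since $|C'|\geq 10$, the cycle $C'$ contains $c$.

Let $v$ be an end of a path $P\in\D$, and take one chain from each of the four edges of $C$ and $C'$ at $v$. Neither cycle can be absorbed. By the proof of Proposition~\ref{prop:holes}, the chains finish at four distinct vertices of $P$ with $s=0$, each lying on the cycle from which its chain started. Only five vertices have $s=0$, and $P$ avoids one of them other than $z$ and $c$. So a chain from $C$ finishes at $z$, and a chain from $C'$ finishes at $c$. Shift along both chains. Then extend the path arising from $C$ with $vc$, and the path arising from $C'$ with $vz$. This removes two cycles, a contradiction.

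So $F$ is not empty, and a handle exists. If $m=2k+1$, let $F^*$ be $F$ with a new leaf attached to $c$. It has $n-2k$ vertices, and the component containing $c$ has type (1). Replace the new edge with $A$, and $P$ with $B$. Then $k+1>\ell/2$ members meet $X$, contrary to Claim~\ref{cl:finish}.
\end{proofclaim}

Thus $V(F)=V(G)\setminus X$. Every construction below has at most $k$ more members than the decomposition of $F^*$, and hence at most $\fb n2$.

Twice we shall cut a path $O$ arising from a component $S$ into two parts that both meet $S$, and take one part as the guard. If $S$ has type (3) and one part avoids its cycle, we take that part. In this case $y$ is an end of $O$, so $O\neq Q$.

\begin{claim}\label{cl:inner}
There is no handle in which $B$ contains $c$.
\end{claim}

\begin{proofclaim}
Suppose that there is one, so $B$ starts at $c$. If $c$ has odd degree in $F$, we take $F^*=F$ and hand over $A$, contrary to Claim~\ref{cl:finish}. So this degree is even. If $B$ has no other vertex outside $X$, move an edge $cd$ from $F$ to $B$. Then $c$ has odd degree in $F^*=F-cd$, and again we hand over $A$.

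So let $c'$ be the next vertex of $B$ outside $X$. Let $N$ be the subpath of $B$ from $c$ to $c'$, and let $B'$ be the rest of $B$. There are two cases, and each contradicts Claim~\ref{cl:finish}.
\begin{enumerate}
\item \emph{Assume that $cc'\notin E(F)$.} Take $F^*=F+cc'$. If $cc'$ lies on a cycle of its decomposition, delete this edge and hand over $A$ to the resulting path. Otherwise replace $cc'$ with $N$. Since $c$ has odd degree in $F^*$, some path ends at $c$, and we extend it with $A$. If $B'$ has an edge, then it meets $X$, takes the place of $P$, and is a guard. If not, we have saved a member, and we cut the path containing $N$ at an inner vertex of $N$. This gives a guard, since $A$ avoids the inner vertices of $N$. In each case at least $k+1$ members meet $X$.

\item \emph{Assume that $cc'\in E(F)$.} Then $N$ meets $X$. Take $F^*=F$, and let $O$ be the member containing $cc'$. If $O$ is a path, exchange $cc'$ and $N$ between $O$ and $P$. The new $P$ is a guard. If $O$ is a cycle, let $xc'$ be the last edge of $N$, and replace $O$ and $P$ with the paths
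\[
\bigl(A\cup(O-cc')\bigr)+c'x\qquad\text{and}\qquad\bigl((N-xc')\cup B'\bigr)+cc'.
\]
If the component still has a cycle, then it has type (2), and the second path is a guard. In each case $k+1$ members meet $X$.
\end{enumerate}
\end{proofclaim}

By Claim~\ref{cl:inner}, every cycle of $\K$ has vertex set $X$, and a path of $\K$ with an inner vertex outside $X$ has two tails. If some path has two tails, call them $v_1c_1$ and $v_2c_2$, where $v_1,v_2\in X$. Otherwise all edges leaving $X$ are tails. If these all end at the same vertex, Claim~\ref{cl:ten} replaces $\K$ with at most five paths, contrary to Claim~\ref{cl:finish}. So again we can choose tails $v_1c_1$ and $v_2c_2$ with $c_1\neq c_2$. Let $P_1$ and $P_2$ be the paths containing them, possibly equal.

Suppose that $c_2$ has odd degree in $F$. Take $F^*=F$ and hand over $v_2c_2$. If the component containing $c_2$ has a cycle, then by Claim~\ref{cl:bridge} a second edge of $G$ leaves it, and the member containing that edge is a guard.

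Suppose next that $c_2$ has even degree in $F$ and $c_1c_2\in E(F)$. Take $F^*=F-c_1c_2$, hand over $v_2c_2$, and extend $P_1$ with $c_1c_2$. Then $P_1$ is a guard.

Finally, suppose that $c_1c_2\notin E(F)$. Take $F^*=F+c_1c_2$, and delete $c_1c_2$ from the member $O$ containing it. If $O$ is a cycle, hand over $v_2c_2$ to the resulting path, with $P_1$ as a guard. Otherwise $O$ falls into two paths, possibly single vertices, that end at $c_1$ and $c_2$. Split $C$ into two paths, one starting at $v_1$ and the other at $v_2$. Remove the two tails from $P_1$ and $P_2$, and use them to join the parts of $O$ to the parts of $C$. This destroys $C$, and one of the two resulting paths is a guard.

Each case contradicts Claim~\ref{cl:finish}, and the lemma follows.
\end{proof}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\D$ be an optimal decomposition of $G$, which exists by Theorem~\ref{thm:Lovasz}. It is standard by Lemma~\ref{lem:standard}. If it has type (1), we are done. If it has type (3), then $n=11$, and splitting the cycle gives six paths. If it has type (2), split one cycle into two paths. There are now $\frac{n+1}2$ members, and all of them meet each remaining cycle. So Lemma~\ref{lem:count} absorbs these cycles one after another, leaving $\cb n2$ paths.

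It remains to show that $n\leq 17$ in type (2). Assume that $n\geq 9$, and let $C$ be a cycle of $\D$, with $h$ holes. It cannot be absorbed. No member is exceptional, since exchanging two parallel links would shorten $C$. Each of the other $p=\frac{n-3}2$ members contains at least two holes by Proposition~\ref{prop:holes}, so $3h\geq 2p$. Now~\eqref{eq:load} gives $16p\leq 7(2p+3)-\frac{2p}3$. Hence $p\leq 7$ and $n\leq 17$.
\end{proof}

\end{document}
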